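# Optimal quantum neural networks for classification and reconstruction in single-pixel imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-pixel camera represents a scene by a few measurements, which a quantum neural network can receive through amplitude embedding. Manko and Frolovtsev found that such networks nearly match classical ones in classification but fall far behind in reconstruction, and attributed the gap to the number of parameters. We show that no number of parameters closes this gap in general. We then construct a network that closes it to any tolerance by using the embedding several times.

With $m$ features and $T$ uses of the embedding, the network reproduces any $L$-Lipschitz classical reconstructor, in one shot, with mean squared error at most $L^2(1-\xi_T^2)$. Here $\xi_T$ is the largest zero of a Gegenbauer polynomial. This is the exact worst-case optimum, for every $T$, among all networks that treat the embedding as a subroutine. For 64 features and root-mean-square error $0.01L$, it needs at most 3,631 uses, whereas any network based on copies of the embedded state needs at least 157,485. For classification with margin $\gamma$ and failure probability $\delta$, we show that $\Theta((m+\log(1/\delta))/\gamma)$ uses are necessary and sufficient. All results are analytical.

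## 1 Introduction

Single-pixel imaging replaces a sensor array with one detector and a sequence of illumination patterns [2]. Each pattern yields one linear measurement of the object. Fast acquisition requires far fewer patterns than pixels, so the class of the object, or its image, is usually inferred by a trained decoder.

Manko and Frolovtsev [1] compared classical and quantum decoders on 64 Hadamard measurements of $32\times32$ images. On MNIST and FashionMNIST their quantum classifier reached 95% and 81%, against 96% and 84% classically. Their quantum reconstructor reached a structural similarity (SSIM) of only 0.26 and 0.22, against 0.76 and 0.73. They concluded that several orders of magnitude more parameters would be needed.

This work determines what it costs an amplitude-embedded network to match an arbitrary classical decoder. The limiting resource is the number of times the embedding is applied. Our main tool is a circuit that prepares any superposition of zonal spherical harmonics of the data, up to degree $T$, with exactly $T$ applications. We report no simulations and claim no speedup over classical decoding.

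## 2 Related work

Neural decoders are well established in single-pixel imaging [3]. Hybrid quantum decoders were studied in [4]. With learned patterns and angle embedding, Mao et al. [5] report accuracies of 97.9% and 90.4% on the two datasets above at the same sampling rate. These results are empirical. Our guarantees apply to any linear patterns and allow any such classifier as the reference.

A network with one amplitude embedding computes quadratic forms of its input [6], and further limitations are shown in [7]. Data re-uploading [8] raises the degree, and its approximation theory has been developed mainly for angle embedding (see [9]). Ahn and Kim [10] recently considered re-uploading an amplitude embedding. They show that each upload adds two to the reachable polynomial order and evaluate the gain numerically.

The closest rigorous results concern tomography. Estimating an $m$-dimensional pure state to error $\varepsilon$ takes $\Theta(m/\varepsilon^2)$ copies [13]. With the preparation unitary and its inverse, van Apeldoorn et al. [11] showed that the cost is $m/\varepsilon$ up to polylogarithmic factors; see also [12]. These are the best guarantees we know in that model. For real amplitudes, we remove the logarithms and find the exact optimum at every $T$. The result is a higher-dimensional, finite-$T$ counterpart of the $\pi$-corrected Heisenberg limit for one phase [14].

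Several ingredients are borrowed. The extremal polynomial is that of Newman and Shapiro [15], and the related optimization over densities on a sphere appears in [17]. In three dimensions, the same states are optimal for transmitting a direction that the sender knows [16]. Our lower bounds apply the polynomial method [18] to the Clifford loader of [19]. The new step is Lemma 2, which prepares these states from an unknown embedding at one use per degree. It works in two-dimensional subspaces, as amplitude amplification and its extensions do [20].

## 3 Data

An image is a vector $y\in\mathbb R^N$. We use the inner product $\langle y,y'\rangle=N^{-1}\sum_j y_jy'_j$ for images. Thus $\|y-y'\|^2$ is the mean squared error (MSE), and the $\pm1$ Hadamard patterns are orthonormal. Selected patterns $h_i$ give measurements $M_i=\langle h_i,y\rangle$.

Amplitude embedding takes a point $x$ of the unit sphere $S\subset\mathbb R^m$. We assume $4\le m<N$ and write $|\cdot|$ for the Euclidean norm. In [1], $x=M/|M|$ and $m=64$. If the decoder also needs the brightness $|M|$, we fix a strict upper bound $r_0$ on it and use one more feature:

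$$x=\Big(M/r_0,\ \sqrt{1-|M|^2/r_0^2}\Big).\tag{1}$$

Then $M$ is a linear function of $x$.

Let $\sigma$ be the uniform probability measure on $S$. Let $\mu$ be the law of $t=x\cdot u$ for $u\sim\sigma$.

## 4 Methods

We first specify the classical decoders to be matched, and then the quantum model and our architecture.

### 4.1 Classical neural networks

A *classifier* is a measurable map $f$ from $S$ to a finite set of labels. It has *margin* $\gamma$ at $x$ if it is constant on the closed cap of angular radius $\gamma$ around $x$.

A *reconstructor* is a map $F$ from the unit ball of $\mathbb R^m$ to images. It is *$L$-Lipschitz* if $\|F(x)-F(x')\|\le L|x-x'|$.

Every ReLU network is Lipschitz. Used as a classifier, it has positive margin wherever its top score is not tied.

### 4.2 Quantum neural networks

**Model.** An *embedding* of $x$ is any unitary $U_x$ on a data register, possibly including work qubits, such that

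$$U_x|0\rangle=|x\rangle:=\sum_{i=0}^{m-1}x_i|i\rangle .$$

An *upload* applies $I$, $U_x$ or $U_x^\dagger$, as selected by a control register. If controlled $U_x$ and controlled $U_x^\dagger$ are counted separately, our upper bounds at most double and our lower bounds still hold.

A *$T$-upload network* combines $T$ uploads with arbitrary $x$-independent operations, including measurements and classical processing. Its guarantee must hold for every embedding. Unless stated otherwise, $T$ is the total over all shots.

A network is *copy-only* if it only applies $U_x$, possibly controlled, to fresh registers in state $|0\rangle$. This covers the networks of [1] run for $T$ shots and the parallel scheme of [10].

We also consider the idealized *probability readout* used in simulations. There $T$ counts uploads per shot, and the image is a fixed affine function of the exact outcome probabilities. It may then be multiplied by a nonnegative gain and shifted by a uniform offset, both depending on the input.

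**Spherical harmonics.** We use the following standard facts [21, 22]. The spaces $\mathcal H_l\subset L^2(\sigma)$ of spherical harmonics of degree $l$ are mutually orthogonal, irreducible and inequivalent representations of $O(m)$. Write $d_l=\dim\mathcal H_l$. The projector $P_l$ onto $\mathcal H_l$ has kernel $d_lG_l(x\cdot u)$, where $G_l$ is the Gegenbauer polynomial of index $(m-2)/2$ normalized by $G_l(1)=1$. Moreover $\int G_kG_l\,d\mu=\delta_{kl}/d_l$ and

$$tG_l=a_l^2G_{l+1}+b_l^2G_{l-1},\qquad a_l^2=\frac{l+m-2}{2l+m-2},\quad b_l^2=\frac{l}{2l+m-2}.\tag{2}$$

Note that $a_l^2+b_l^2=1$ and $0\le b_l\le a_l$. The *zonal state*

$$Z_l(x):\ u\mapsto\sqrt{d_l}\,G_l(x\cdot u)$$

is a unit vector of $\mathcal H_l$. Up to a scalar, it is the only vector of $\mathcal H_l$ fixed by the stabilizer of $x$. We usually omit the argument $x$, and put $E_l=Z_l\otimes|0\rangle$.

**Lemma 1.** *There are $x$-independent isometries $A_l:\mathcal H_{l+1}\to\mathcal H_l\otimes\mathbb C^m$ for $l\ge0$ and $B_l:\mathcal H_{l-1}\to\mathcal H_l\otimes\mathbb C^m$ for $l\ge1$ with the following property. For every embedding,*

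$$U_x^\dagger A_lZ_{l+1}=a_lE_l+b_lR_l,\qquad U_x^\dagger B_lZ_{l-1}=b_lE_l-a_lR_l.\tag{3}$$

*Here $R_0=0$, and for $l\ge1$ the vector $R_l$ is a unit vector with $(I\otimes\langle0|)R_l=0$.*

*Proof.* For $\varphi\in\mathcal H_l$ define $J_{kl}\varphi=\sum_iP_k(u_i\varphi)\otimes|i\rangle$. This map commutes with $O(m)$, so $J_{kl}^\dagger J_{kl}$ is a scalar by Schur's lemma. Its trace is $d_kd_l\int tG_kG_l\,d\mu$, which is symmetric in $k$ and $l$. For $k=l+1$, applying (2) to either factor evaluates the trace as

$$d_la_l^2=d_{l+1}b_{l+1}^2 .\tag{4}$$

Hence $A_l=J_{l,l+1}/b_{l+1}$ and $B_l=J_{l,l-1}/a_{l-1}$ are isometries. Their ranges are orthogonal, again by Schur's lemma.

We have $J_{lk}^\dagger(Z_l\otimes|x\rangle)=P_k((x\cdot u)Z_l)$. By (2) and (4),

$$A_l^\dagger(Z_l\otimes|x\rangle)=a_lZ_{l+1},\qquad B_l^\dagger(Z_l\otimes|x\rangle)=b_lZ_{l-1}.$$

These two components account for the whole norm, so

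$$Z_l\otimes|x\rangle=a_lA_lZ_{l+1}+b_lB_lZ_{l-1}.$$

For $l=0$ the second term is absent and the claim follows. For $l\ge1$ define the unit vector

$$Y_l=b_lA_lZ_{l+1}-a_lB_lZ_{l-1}.$$

The vector $(I\otimes\langle x|)Y_l\in\mathcal H_l$ is fixed by the stabilizer of $x$, so it is a multiple of $Z_l$. The coefficient is the inner product of $Z_l\otimes|x\rangle$ with $Y_l$, which is $a_lb_l-b_la_l=0$. Thus $R_l=U_x^\dagger Y_l$ satisfies $(I\otimes\langle0|)R_l=0$. Solving the last two displays for $A_lZ_{l+1}$ and $B_lZ_{l-1}$ gives (3). ∎

The vector $R_l$ depends on the unknown columns of $U_x$. A circuit can nevertheless separate it from $E_l$, by testing whether the data register is in state $|0\rangle$.

**Lemma 2 (one upload per degree).** *Let $c_0,\dots,c_T$ be scalars, or vectors in an auxiliary space, with $\sum_l|c_l|^2=1$. There is a $T$-upload circuit that prepares $\sum_lc_l\otimes Z_l(x)$ exactly, for every $x$ and every embedding, and returns all other registers to $|0\rangle$.*

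*Proof.* For $0\le g\le b_l^2$ put

$$\Psi_l(g)=\sqrt{1-g}\,E_l+\sqrt g\,R_l .$$

Let $l\ge1$ and $r=g/a_l^2$. Since $b_l\le a_l$, we have $r\in[0,1]$. We claim that a unitary circuit with one upload maps

$$\Psi_l(g)\ \longmapsto\ \Psi_{l-1}\big((1-r)b_{l-1}^2\big).\tag{5}$$

Append a flag qubit in state $|0\rangle$ and proceed in four steps.

1. If the data register is $|0\rangle$, rotate the flag to the unit vector proportional to $\sqrt{1-r}\,|0\rangle+\sqrt r\,b_l|1\rangle$. Otherwise send the flag to $-|1\rangle$. Since $1-r+rb_l^2=1-g$, the state becomes
$$\sqrt{1-r}\,E_l|0\rangle+\sqrt r\,(b_lE_l-a_lR_l)|1\rangle .$$
2. On flag 0, apply a unitary extension of $\varphi\otimes|0\rangle\mapsto A_{l-1}\varphi$. Then upload, using $U_x^\dagger$ on flag 0 and $U_x$ on flag 1. By (3), the state becomes
$$\sqrt{1-r}\,(a_{l-1}E_{l-1}+b_{l-1}R_{l-1})|0\rangle+\sqrt r\,(B_lZ_{l-1})|1\rangle .$$
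3. On flag 1, apply a unitary extension of $B_l\varphi\mapsto\varphi\otimes|0\rangle$. The last term becomes $\sqrt r\,E_{l-1}|1\rangle$.
4. If the data register is $|0\rangle$, rotate the flag from the direction of $\sqrt{1-r}\,a_{l-1}|0\rangle+\sqrt r\,|1\rangle$ to $|0\rangle$.

The flag is now $|0\rangle$, and (5) holds. The new parameter lies in $[0,b_{l-1}^2]$, so the step can be repeated.

Starting from $E_n=\Psi_n(0)$, we reach $\Psi_0(0)=E_0$ after $n$ steps, because $b_0=0$. Neither $E_0$ nor any rotation angle depends on $x$. The inverse of an upload is an upload, up to relabelling the control. The reversed circuit therefore prepares $E_n$ with $n$ uploads.

For the superposition, start from $\sum_nc_n\otimes|n\rangle\otimes E_0$. In round $l=1,\dots,T$, run the $l$-th step of the circuit for $E_n$ if $n\ge l$, and idle otherwise. All branches share one upload per round. Finally erase $n$, which equals the degree of the harmonic. ∎

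**The harmonic network.** Let $q$ be a real polynomial of degree at most $T$ with $\int q^2d\mu=1$. The function $u\mapsto q(x\cdot u)$ is a combination of $Z_0,\dots,Z_T$ with $x$-independent coefficients. Our network prepares it by Lemma 2 and measures the position $u\in S$, which has density $q(x\cdot u)^2$. It then applies the reference decoder to a multiple of $u$.

The network has no trainable parameters beyond those of the decoder. Appendix B gives a version with finitely many outcomes and polynomially many gates.

Let $\xi_T$ be the largest zero of $G_{T+1}$, and define

$$\varepsilon_T=\sqrt{1-\xi_T^2},\qquad q_T(t)\propto\frac{G_{T+1}(t)}{t-\xi_T},\qquad\int q_T^2\,d\mu=1 .$$

Since $G_{T+1}$ is orthogonal to $q_T$,

$$\int t\,q_T^2\,d\mu=\xi_T.\tag{6}$$

Let $j_m$ be the first positive zero of the Bessel function of order $(m-3)/2$. Appendix A shows that $j_m\le m$, that $j_m=m/2+O(m^{1/3})$, and that

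$$\varepsilon_T\le\frac{j_m}{T+m/2}\le\arcsin\varepsilon_T .\tag{7}$$

## 5 Results

### 5.1 What depth and uploads can achieve

We begin with an example showing that depth cannot replace uploads. It uses only the known quadratic form of the outputs [6].

**Proposition 1.** *There is a set of twenty $32\times32$ images with pixels in $[0,1]$, in two equal classes, with the following properties. From the 64 Hadamard measurements of largest variance, a ReLU network with 19 hidden neurons classifies and reconstructs every image exactly. At any depth, the quantum classifier of [1] has accuracy at most 55%, and its reconstructor has MSE at least $9/320$ under any probability readout.*

*Proof.* Index the pixels by $z\in\{0,1\}^{10}$ and put

$$v=(-1)^{z_1z_2+z_3z_4+z_5z_6},\qquad w=(-1)^{z_7z_8+z_9}\,v .$$

Then $v$ has 64 Hadamard coefficients $\pm1/8$. The image $w$ has 256 coefficients $\pm1/16$, on a disjoint set of nonconstant patterns. Let $s_1,\dots,s_{20}$ be equally spaced from $-1/4$ to $1/4$, and give the label $(-1)^k$ to

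$$y_k=\tfrac12+s_kv+\tfrac14(-1)^kw .$$

The patterns of $v$ have variance above $1/3072$, those of $w$ have variance $1/4096$, and the others have variance zero. So the patterns of $v$ are selected. Then $M$ is affine in $s_k$, and $s_k$ is linear in $M$. Piecewise linear interpolation in $s$ gives the classical network.

For the quantum networks, the difference of the two class scores is a positive multiple of a quadratic polynomial $P(s)$. The component of the output image along $w$ is a nonnegative multiple of another such polynomial. The condition $P(s_k)>0$ is constant on each of at most three runs of consecutive $k$. It therefore agrees with an alternating label at most $\lfloor23/2\rfloor=11$ times.

This bounds the accuracy, with ties resolved by a fixed rule. It also leaves at least nine images with error at least $1/4$ along $w$. ∎

The next lemma is the basis of our lower bounds for general networks.

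**Lemma 3.** *There is a family of embeddings for which the outcome $\omega$ of any $T$-upload network has a density $p_\omega(x)$, with respect to an $x$-independent measure, that is a polynomial in $x$ of degree at most $2T$ and is nonnegative on $S$.*

*Proof.* Following [19], take the anticommuting Pauli strings $\Gamma_i=\mathsf Z^{\otimes i}\otimes\mathsf X\otimes I^{\otimes(m-1-i)}$. For $x\in S$, the operator $\sum_ix_i\Gamma_i$ is unitary and maps $|0\rangle$ to the unary encoding of $x$. Following it by a fixed permutation of the basis gives an embedding $U_x$. Both $U_x$ and $U_x^\dagger$ are linear in $x$.

Defer all measurements. The final state $\psi(x)$ is then a vector polynomial of degree at most $T$, so it lies in a fixed finite-dimensional space. The measurement, compressed to that space, has a positive semidefinite density $\Pi_\omega$ with respect to its trace. Take $p_\omega=\langle\psi|\Pi_\omega|\psi\rangle$. ∎

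Averaging such a polynomial over the stabilizer of a point $e\in S$ gives a polynomial in $t=e\cdot x$, of degree at most $2T$, that is nonnegative on $[-1,1]$. We call this its *average about $e$*. For the distribution of the estimation error, this restriction is the only one.

**Theorem 1 (all attainable error distributions).** *Let $\mathcal R_T$ be the set of polynomials $\rho$ of degree at most $2T$ with $\rho\ge0$ on $[-1,1]$ and $\int\rho\,d\mu=1$.*

*(a) For every $\rho\in\mathcal R_T$, some $T$-upload network outputs $u\in S$ with density $\rho(x\cdot u)$, for every $x$ and every embedding.*

*(b) With the embeddings of Lemma 3 and $x\sim\sigma$, the output $u\in S$ of any $T$-upload network satisfies $x\cdot u\sim\rho\,d\mu$ for some $\rho\in\mathcal R_T$.*

*Proof.* (a) By the Markov–Lukács theorem [22], $\rho=q^2+(1-t^2)(s')^2$ for real polynomials $q,s$ of degree at most $T$. As functions of $u$, expand

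$$q(x\cdot u)=\sum_l\alpha_lZ_l,\qquad s(x\cdot u)=\sum_l\beta_lZ_l .$$

Let $\lambda_l=l(l+m-2)$ be the Laplace eigenvalue on $\mathcal H_l$, and let $\nabla$ be the spherical gradient. By Green's identity, the map acting as $\nabla/\sqrt{\lambda_l}$ on each $\mathcal H_l$, $l\ge1$, is an isometry into $L^2(\sigma;\mathbb C^m)$. Also $|\nabla_us(x\cdot u)|^2=(1-t^2)s'(t)^2$. Hence

$$|0\rangle\sum_l\alpha_lZ_l+|1\rangle\sum_{l\ge1}\sqrt{\lambda_l}\,\beta_lZ_l$$

has squared norm $\int\rho\,d\mu=1$. Prepare this state by Lemma 2, apply the isometry on the second branch, and measure $u$. The density is $\rho(x\cdot u)$.

(b) Given the outcome, the density of $x$ is a normalized polynomial from Lemma 3. Its average about $u$ belongs to $\mathcal R_T$ and is the conditional density of $x\cdot u$. The set $\mathcal R_T$ is compact and convex, so averaging over outcomes stays within it. ∎

### 5.2 Classification

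Let $T_{\rm cl}(\gamma,\delta)$ be the least $T$ with the following property. For every classifier $f$, some $T$-upload network outputs $f(x)$ with probability at least $1-\delta$ at every $x$ of margin $\gamma$.

**Theorem 2.** *For $0<\gamma\le1/20$ and $0<\delta\le1/3$,*

$$\max\left\{\frac{m-1}{28\gamma},\ \frac{\ln((1-\delta)/\delta)}{4\tan\gamma}\right\}\le T_{\rm cl}(\gamma,\delta)\le\frac{5m+\ln(4/\delta)}{\gamma}.$$

*The harmonic network achieves the upper bound in one shot.*

*Proof. Upper bound.* Put $n=\lfloor5m/\gamma\rfloor-1$ and $k=\lceil\ln(4/\delta)/\gamma\rceil$, and write $t=\cos\theta$. By (7), $\varepsilon_n\le\gamma/5\le\sin(\gamma/4)$, so $\xi_n\ge\cos(\gamma/4)$. By (6) and Markov's inequality, the measure $q_n^2d\mu$ gives the event $\theta>\gamma/2$ mass at most

$$\frac{1-\cos(\gamma/4)}{1-\cos(\gamma/2)}\le\frac12 .$$

Let $C_{2k}$ be the Chebyshev polynomial of degree $2k$, and set

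$$K(t)=C_{2k}\!\left(\frac{\cos(\theta/2)}{\cos(\gamma/2)}\right).$$

This is a polynomial of degree $k$ in $t$, and $|K|\le1$ for $\theta\ge\gamma$. For $\theta\le\gamma/2$ the argument of $C_{2k}$ is at least

$$\exp\int_{\gamma/4}^{\gamma/2}\tan s\,ds\ \ge\ e^{3\gamma^2/32}\ \ge\ \cosh(\sqrt3\gamma/4),$$

so $K^2\ge\frac14e^{\sqrt3k\gamma}$ there.

Run the harmonic network with $q\propto q_nK$ and output $f(u)$. This uses $n+k\le(5m+\ln(4/\delta))/\gamma$ uploads. An error requires $\theta>\gamma$, which has probability at most

$$\frac{1/2}{\frac12\cdot\frac14e^{\sqrt3k\gamma}}\le\delta .$$

*First lower bound.* Let $X\subset S$ be a maximal set with pairwise angles at least $3\gamma$. A cap of radius $\theta\le\pi/2$ has measure at most $\frac12\sin^{m-1}\theta$, so

$$|X|\ge2(3\gamma)^{-(m-1)} .\tag{8}$$

On $S$ we can eliminate $x_0^2$. The polynomials of degree at most $2T$ therefore span a space of dimension at most

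$$2\binom{2T+m-1}{m-1}\le2\left[\mathrm e\Big(1+\frac{2T}{m-1}\Big)\right]^{m-1}.\tag{9}$$

If $|X|$ exceeds this dimension, some nonzero vector in $\mathbb R^X$ is orthogonal to all these polynomials. Its signs, with zeros filled in arbitrarily, form a pattern that none of them realizes strictly.

However, every binary labelling of $X$ extends to a classifier with margin $\gamma$ on $X$. By Lemma 3, the acceptance probability minus $1/2$ realizes that labelling strictly. Comparing (8) and (9) gives $1+2T/(m-1)\ge1/(3\mathrm e\gamma)$. For $\gamma\le1/20$ this implies $T\ge(m-1)/(28\gamma)$.

*Second lower bound.* Let $f$ be the indicator of the closed cap of radius $\gamma$ around a point $e$. It has margin $\gamma$ at $e$ and at all points more than $2\gamma$ away from $e$. Let $p(t)$ be the average about $e$ of the acceptance probability. Then $0\le p\le\delta$ on $[-1,\cos2\gamma]$ and $p(1)\ge1-\delta$. Chebyshev's extremal inequality gives

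$$1-\delta\le\delta\,C_{2T}(2\sec^2\gamma-1)=\delta\,C_{4T}(\sec\gamma)\le\delta\,e^{4T\tan\gamma}.\qquad∎$$

### 5.3 Reconstruction

Choose distinct nonconstant Hadamard patterns $h_0,\dots,h_{m-1}$, and let

$$F_0(x)=\tfrac12+L\sum_ix_ih_i .$$

This reconstructor is $L$-Lipschitz. The image $F_0(x)$ has normalized measurement vector $x$, and its pixels lie in $[0,1]$ when $L\le1/(2\sqrt m)$.

**Theorem 3 (exact optimal reconstruction error).**

*(a) For every $L$-Lipschitz $F$, one shot of the harmonic network with $T$ uploads returns an image $\hat y$ with*

$$\mathbb E\|\hat y-F(x)\|^2\le L^2(1-\xi_T^2)\qquad\text{for all }x\in S .$$

*(b) For $F_0$, $x\sim\sigma$ and the embeddings of Lemma 3, every $T$-upload network has MSE at least $L^2(1-\xi_T^2)$.*

*(c) For $F_0$, $x\sim\sigma$ and any embeddings, every copy-only network has MSE at least $L^2(m-1)/(4T+m-1)$.*

*(d) With probability readout, error at most $L\varepsilon_T$ at every $x$ is achievable for every $L$-Lipschitz $F$. For some such $F$, with the embeddings of Lemma 3, every probability readout has error at least $L(m-1)/(7(2T+m-1))$ at some $x$.*

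*Proof.* (a) Use $q=q_T$ and output $\hat y=F(\xi_Tu)$. By (6),

$$\mathbb E|\xi_Tu-x|^2=\xi_T^2-2\xi_T^2+1=1-\xi_T^2 .$$

The Lipschitz property gives the claim.

(b) The Gauss rule for $\mu$ with $T+1$ nodes has positive weights and is exact up to degree $2T+1$. Its nodes are the zeros of $G_{T+1}$. Hence

$$\int t\rho\,d\mu\le\xi_T\qquad\text{for all }\rho\in\mathcal R_T .\tag{10}$$

Given the output $\hat y$, put $z_i=\langle h_i,\hat y\rangle/L$, so that $\|\hat y-F_0(x)\|\ge L|z-x|$. Condition on the outcome. If $z\neq0$, average the conditional density of $x$ about $z/|z|$. Lemma 3 and (10) give $\mathbb E[z\cdot x\mid\omega]\le\xi_T|z|$, which also holds for $z=0$. Therefore

$$\mathbb E\big[|z-x|^2\mid\omega\big]\ge|z|^2-2\xi_T|z|+1\ge1-\xi_T^2 .$$

(c) This is proved in Appendix A.

(d) The mean image $\mathbb E F(\xi_Tu)$ is a probability readout. By (a) and Jensen's inequality, its error is at most $L\varepsilon_T$.

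For the lower bound, take $\gamma=(m-1)/(9(2T+m-1))$. Then (8) exceeds (9), so some sign pattern on $X$ is realized strictly by no polynomial of degree at most $2T$. Define $\phi=\pm L\sin(3\gamma/2)$ on $X$ with these signs. This function is $L$-Lipschitz, and so extends to an $L$-Lipschitz function on the ball. Put $F=\frac12+\phi h_0$.

By Lemma 3, the $h_0$-component of any probability readout is a nonnegative multiple of a polynomial of degree at most $2T$. At some point of $X$ it vanishes or has the wrong sign. The error there is at least $L\sin(3\gamma/2)\ge\frac67\cdot\frac32L\gamma$, which is the stated bound. ∎

By parts (a) and (b) and inequality (7), the least number of uploads that guarantees root-mean-square error $L\varepsilon$, for $0<\varepsilon<1$, satisfies

$$\frac{j_m}{\arcsin\varepsilon}-\frac m2\ \le\ T_{\rm rec}(\varepsilon)\ \le\ \left\lceil\frac{j_m}{\varepsilon}-\frac m2\right\rceil .\tag{11}$$

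For large $m$ and small $\varepsilon$, this is $(1+o(1))\,m/(2\varepsilon)$. The same proofs show that $1-\xi_T^2$ is the exact minimax squared error for tomography of a real state from $T$ uploads.

### 5.4 Comparison with classical networks

**Corollary 1.** *Fix a finite test set, a classifier $f$ and an $L$-Lipschitz reconstructor $F$. Suppose $f$ is correct with margin $\gamma\le1/20$ on a fraction $\alpha$ of the set. With the number of uploads in Theorem 2, the harmonic classifier has expected accuracy at least $(1-\delta)\alpha$. With $T$ uploads, the expected MSE of the harmonic reconstructor against the true images satisfies*

$$\sqrt{\mathrm{MSE}_{\rm quantum}}\le\sqrt{\mathrm{MSE}_{\rm classical}}+\frac{Lj_m}{T+m/2}.$$

*Its expected SSIM differs from that of $F$ by $O(1/T)$, with a constant depending on $F$, $m$ and the test set.*

*Proof.* The first two claims follow from Theorems 2 and 3(a), the triangle inequality and (7). With its usual positive stabilizing constants, SSIM is a smooth function of the image. It is therefore Lipschitz on bounded sets, and Theorem 3(a) gives the last claim. ∎

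In particular, take the encoding (1) and the trained classical networks of [1], assuming no tied top scores. As $T$ grows, the expected scores of the harmonic networks converge to the classical ones reported there: accuracies of 96% and 84%, and SSIM of 0.76 and 0.73. The number of uploads needed for a given tolerance depends on the margins and Lipschitz constants of those networks, which we have not measured.

## 6 Conclusion

The gap between amplitude-embedded and classical decoders cannot in general be removed by adding layers. It can be removed by repeating the embedding, and we have determined the cost. For reconstruction, the optimal worst-case MSE with $T$ uploads is exactly $L^2(1-\xi_T^2)$. For classification, the optimal number of uploads is $\Theta((m+\log(1/\delta))/\gamma)$.

Both optima are attained by a fixed quantum circuit followed by a classical decoder. In the worst case over reconstructors, trainable quantum layers therefore add nothing to this design.

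The results have three limits. First, the lower bounds are worst-case statements, so a particular dataset may be much easier. Second, apart from Proposition 1 and Theorem 3(c), they treat the embedding as a subroutine and do not constrain a circuit tailored to one implementation of it. Third, our circuits assume noiseless gates and, at $m=64$, need hundreds or thousands of uploads in sequence. The optimum under gate noise, and for complex measurements such as those of Fourier single-pixel imaging, remains to be found.

## Appendix A. Explicit bounds

**Proof of (7).** Put $\lambda=(m-2)/2\ge1$ and $\theta_T=\arccos\xi_T\le\pi/2$. The function $v(\theta)=\sin^\lambda\theta\;G_{T+1}(\cos\theta)$ satisfies [22]

$$-v''+\frac{\lambda(\lambda-1)}{\sin^2\theta}\,v=(T+m/2)^2\,v .$$

It is positive on $(0,\theta_T)$ and vanishes at both ends. So $(T+m/2)^2$ is the lowest Dirichlet eigenvalue on this interval.

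If $\sin^2\theta$ is replaced by $\theta^2$, the lowest eigenvalue becomes $j_m^2/\theta_T^2$, with eigenfunction $\sqrt\theta\,J_{\lambda-1/2}(j_m\theta/\theta_T)$, where $J_\nu$ is the Bessel function. On the interval we have $1\le\theta/\sin\theta\le\theta_T/\sin\theta_T$. Comparing Rayleigh quotients gives

$$\frac{j_m}{\theta_T}\le T+\frac m2\le\frac{j_m}{\sin\theta_T},$$

which is (7). ∎

With $\nu=(m-3)/2$, the bound $j_m^2<2(\nu+1)(\nu+3)$ [23] gives $j_m\le m$. The bounds of Qu and Wong [24] imply

$$\nu+1.8557\,\nu^{1/3}<j_m<\nu+1.8558\,\nu^{1/3}+1.0332\,\nu^{-1/3}.$$

In particular $36.29<j_{64}<36.63$. Table 1 follows by substitution into (11) and Theorem 3(c).

**Table 1.** Total uploads needed for root-mean-square error $L\varepsilon$ with $m=64$.

| $\varepsilon$ | Any network needs at least | Harmonic network needs at most | Copy-only networks need at least |
|---|---|---|---|
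| 0.1 | 331 | 335 | 1,560 |
| 0.03 | 1,178 | 1,189 | 17,485 |
| 0.01 | 3,597 | 3,631 | 157,485 |

The two middle columns bound the same number, since the harmonic network is exactly optimal.

**Proof of Theorem 3(c).** The order $m/\varepsilon^2$ is known [13]. We obtain the explicit constant by a van Trees argument [25].

A copy-only upload is an isometry $V_x=\Pi\otimes|x\rangle+(I-\Pi)\otimes|0\rangle$, for some projector $\Pi$. For a unit tangent vector $v\perp x$, we have $V_x^\dagger\partial_vV_x=0$, and $\partial_vV_x$ has norm at most 1. By induction, the final state satisfies $|\partial_v\psi|^2\le T$.

For the outcome density $p_\omega=\langle\psi|\Pi_\omega|\psi\rangle$, the Cauchy–Schwarz inequality gives $(\partial_vp_\omega)^2\le4p_\omega\langle\partial_v\psi|\Pi_\omega|\partial_v\psi\rangle$. Integrating over outcomes and summing over a tangent basis,

$$\mathbb E|\nabla\ln p_\omega|^2\le4(m-1)T .$$

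As in part (b), it suffices to bound the error in estimating $x$. The best estimate is $z=\mathbb E[x\mid\omega]$. Write $\mathcal E=\mathbb E|z-x|^2$. Then $\mathbb E|z|^2=\mathbb E[z\cdot x]=1-\mathcal E$, and hence

$$\mathbb E|z-(z\cdot x)x|^2=\mathbb E|z|^2-\mathbb E(z\cdot x)^2\le\mathcal E(1-\mathcal E).$$

The function $x\mapsto z\cdot x$ has Laplace eigenvalue $m-1$ and gradient $z-(z\cdot x)x$. Integration by parts on $S$, followed by Cauchy–Schwarz, gives

$$(m-1)(1-\mathcal E)=\mathbb E\big[(z-(z\cdot x)x)\cdot\nabla\ln p_\omega\big]\le\sqrt{4(m-1)T\,\mathcal E(1-\mathcal E)} .$$

Rearranging gives $\mathcal E\ge(m-1)/(4T+m-1)$. ∎

## Appendix B. Circuit size and running time

**Proposition 2.** *The harmonic networks of Theorems 2 and 3(a) can be implemented, with the same guarantees, on $O(m\log(T+2))$ qubits in addition to the data register. Apart from the uploads, they use a number of one- and two-qubit gates polynomial in $m$, $T$ and the number of data qubits.*

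Finite measurements built from Gauss rules appear in [26], and a quantum spherical harmonic transform is given in [27]. An elementary version suffices here.

*Proof.* Put $D=T+1$. The harmonics of degree at most $D$ have an orthonormal basis indexed by chains $D\ge l_m\ge\dots\ge l_3\ge|l_2|$, where $l_m$ is the degree [21]. In spherical coordinates its elements are

$$e^{il_2\vartheta}\prod_{k=3}^m\chi^{(k)}_{l_k,|l_{k-1}|}(\theta_k).$$

Here $\chi^{(k)}_{l,l'}$ is $\sin^{l'}\theta$ times a polynomial of degree $l-l'$ in $\cos\theta$. For fixed $l'$, these functions are orthonormal for the normalized weight $\sin^{k-2}\theta\,d\theta$. Store each index in its own register.

Take the $(D+1)$-point Gauss rule in each $\cos\theta_k$, and $2D+2$ equally spaced values of $\vartheta$. The product rule, with nodes $u_\tau$ and weights $w_\tau$, is exact up to degree $2D+1$. Consider the isometry

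$$Q:\ \varphi\mapsto\sum_\tau\sqrt{w_\tau}\,\varphi(u_\tau)|\tau\rangle .$$

To implement it, convert $l_k$ into a node index, controlled on $l_{k-1}$, for $k=m,\dots,3$. Then Fourier transform $l_2$. Each conversion is an isometry, because the Gauss rule integrates the relevant products exactly. Each acts on two registers of dimension $O(D)$, so it takes polynomially many gates.

Next apply $Q$, prepare $|u_\tau\rangle$ in the data register by $m-1$ controlled plane rotations, and apply $Q^\dagger$. On harmonics of degree at most $T$, this implements $\varphi\mapsto\sum_i(u_i\varphi)\otimes|i\rangle$.

The blocks of this map between adjacent degrees are $b_{l+1}A_l$ and $a_{l-1}B_l$. Each is a known multiple, at least $m^{-1/2}$, of an isometry. Use one ancilla to lower the multiple to $\sin(\pi/(2n))$, for an odd $n=O(\sqrt m)$. Oblivious amplitude amplification [20] then implements the isometry exactly with $n$ calls to this circuit or its inverse, and uses no uploads. The remaining operations in Lemma 2 are controlled flag rotations and operations on a counter of size $T+1$.

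Finally, apply $Q$ and measure $\tau$. The outcome $u_\tau$ has probability $w_\tau q(x\cdot u_\tau)^2$. The proofs of the upper bounds use only pointwise inequalities and integrals of polynomials of degree at most $2T+1$. They therefore hold unchanged with the product rule in place of $\sigma$. ∎

Processing one image thus takes one run of this circuit and one evaluation of the classical decoder. Training involves only the classical decoder and needs no circuit runs.
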